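\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}

\numberwithin{equation}{section}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\cerc}{{\mathbb S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Quantitative Vafa--Witten bound on the sphere]{An optimal quantitative form of the\\ Vafa--Witten bound on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of M. Herzlich, a metric on the $n$-sphere that dominates the round one has a Dirac eigenvalue of absolute value at most $\frac n2$. We lower this bound to $\frac n2\cdot\frac{n-1}{n-\theta}$, where $\theta\leq 1$ is an explicit integral of the ratio of the two volume forms, and we show that the new bound is optimal for every value of $\theta$. The inequality extends to spin manifolds mapped to the sphere with non-zero degree. We also prove that the distance function of the metric is almost round outside a set whose measure is linear in the eigenvalue deficit.
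\end{abstract}

\maketitle

\section{Introduction}

Let $b$ be the metric of constant curvature $1$ on $\cerc^n$, $n\geq 2$, and let $\lambda_1$ denote the smallest absolute value of an eigenvalue of the Dirac operator. Building on work of C. Vafa and E. Witten \cite{vw} and of H. Baum \cite{baum}, M. Herzlich \cite{herzlich} proved that $\lambda_1(g)\leq\frac n2$ for every metric $g\geq b$, with equality only for the round metric. Other symmetric spaces were then treated by H. Davaux and M. Min-Oo \cite{dm} and by S. Goette \cite{goette}. More recently, C. B\"ar \cite{baer} extended the theorem to closed spin manifolds admitting a $1$-Lipschitz map $f$ of non-zero degree to the sphere, and P. Shi \cite{shi} obtained a version with boundary.

On the sphere, the best estimate given by these arguments bounds $2\lambda_1$ by the supremum of the trace norm of $df$, where $f$ is the identity in Herzlich's setting. As soon as $g$ agrees with $b$ at one point, this is the bound $\frac n2$ again, however large $g$ may be elsewhere. In this paper we determine by how much the eigenvalue has to drop. Let $\sigma$ be the round volume measure, normalized to have mass $1$, and set
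\[ J_g=\frac{d\!\vol_b}{d\!\vol_g}\ ,\qquad \theta(g)=\left(\int_{\cerc^n}J_g^{\,n-1}\,d\sigma\right)^{1/n}. \]
If $g\geq b$, then $0<\theta(g)\leq 1$, and $\theta(g)=1$ only for $g=b$.

\begin{theo}\label{main}
Let $g$ be a smooth metric on $\cerc^n$ with $g\geq b$. Then
\begin{equation}\label{bound}
\lambda_1(g)\ \leq\ \frac n2\cdot\frac{n-1}{n-\theta(g)}\ ,
\end{equation}
with equality if and only if $g=b$. The bound is optimal on its whole range: for every $t$ in $]0,1]$,
\begin{equation}\label{sharp}
\sup\,\{\lambda_1(g)\ :\ g\geq b,\ \theta(g)=t\}\ =\ \frac n2\cdot\frac{n-1}{n-t}\ .
\end{equation}
\end{theo}

Inequality \eqref{bound} is a special case of the following statement on maps. The choice $q=0$ gives back the trace norm estimate, and hence B\"ar's inequality.

\begin{theo}\label{maps}
Let $M$ be a closed connected Riemannian spin manifold of dimension $n$, let $f:M\to\cerc^n$ be a Lipschitz map of non-zero degree, and let $\mu_1\geq\dots\geq\mu_n$ be the singular values of $df$. Suppose that a constant $\kappa>0$ and a measurable function $q:\cerc^n\to[0,1]$ satisfy, almost everywhere on $M$,
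\begin{equation}\label{hyp}
\mu_1+\dots+\mu_{n-1}\leq\kappa,\qquad \mu_1+\dots+\mu_n\leq\kappa+(q\circ f)\,(\mu_1\cdots\mu_n)^{1/n}.
\end{equation}
Then
\[ \lambda_1(M)\ \leq\ \frac n2\cdot\frac{\kappa}{n-\|q\|_{L^n(\sigma)}}\ , \]
and the inequality is strict unless $q$ is almost everywhere constant.
\end{theo}

Theorem \ref{main} shows that the tensor $g$ is close to $b$ in measure when $\lambda_1(g)$ is close to $\frac n2$. This alone does not control distances, which can be changed by a thin wall. They are nevertheless stable, with no assumption on curvature, volume or diameter.

\begin{theo}\label{stab}
For every $\eps>0$ there is a constant $C=C(n,\eps)$ with the following property. For every smooth metric $g\geq b$ there is a set $Z\subset\cerc^n$ with
\[ \sigma(Z)\ \leq\ C\left(\frac n2-\lambda_1(g)\right) \]
such that $d_b(x,y)\leq d_g(x,y)\leq(1+\eps)\,d_b(x,y)$ for all $x,y$ outside $Z$.
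\end{theo}

The linear rate is optimal, see section 6. As in \cite{herzlich}, one may combine these results with Th. Friedrich's inequality $\lambda_1^2\geq\frac{n}{4(n-1)}\inf\Scal$ \cite{friedrich}. This gives at once an explicit form of M. Llarull's theorem \cite{llarull}.

\begin{coro}
If $g\geq b$, then
\[ \inf\Scal_g\ \leq\ n(n-1)\left(\frac{n-1}{n-\theta(g)}\right)^2, \]
and the set $Z$ of Theorem \ref{stab} satisfies $\sigma(Z)\leq C\,(n(n-1)-\inf\Scal_g)$.
\end{coro}

Stability theorems for scalar curvature are due to B. Allen, E. Bryden and D. Kazaras \cite{abk} and to S. Hirsch and Y. Zhang \cite{hz}. The latter authors use the curvature bound to control the gradient of a twisted harmonic spinor. A bound on $\lambda_1$ does not provide this control, and our method is different. We keep the trace norm estimate as it is and improve the map: we compose $f$ with a self-map of the sphere that contracts where $df$ is large, at the price of a small expansion elsewhere.

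Several ingredients come from other subjects. Combining a Monge--Amp\`ere equation with the arithmetic-geometric mean inequality is the device behind D. Serre's inequality for divergence-free tensors \cite{serre}. The favourable sign of curvature in such arguments was used by X. Cabr\'e \cite{cabre}. The metrics that prove \eqref{sharp} are modelled on the coated spheres of Z. Hashin and S. Shtrikman \cite{hs}. The compactness step in the proof of Theorem \ref{stab} follows W. Allard's strong constancy lemma \cite{allard}.

\section{Background material}

Unless otherwise stated, norms, distances, balls and derivatives on $\cerc^n$ refer to $b$, and $\|\cdot\|_p$ is the norm of $L^p(\sigma)$. For a linear map, $|\cdot|_1$ is the trace norm (the sum of the singular values), $|\cdot|_\infty$ the operator norm and $|\cdot|$ the Hilbert--Schmidt norm. If $S$ and $S'$ have singular values $s_i$ and $s'_i$, both in decreasing order, then $|SS'|_1\leq\sum s_is'_i$.

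\medskip

{\sl The trace norm estimate.} If $M^n$ is a closed connected Riemannian spin manifold and $f:M\to\cerc^n$ is Lipschitz of non-zero degree, then
\begin{equation}\label{trace}
2\lambda_1(M)\ \leq\ \operatorname*{ess\,sup}_M\,|df|_1 .
\end{equation}
For the identity map this is the estimate reached in \cite{herzlich}. The general case is contained in \cite[Lemma 2, \S5.1 and \S5.2]{baer}. There, using only that the degree is non-zero, an index or spectral flow argument produces $H^1$ spinor fields $\varphi_\alpha$, not all zero, with $\sum|D\varphi_\alpha|^2\leq\frac14|df|_1^2\sum|\varphi_\alpha|^2$ almost everywhere. Integration gives \eqref{trace}.

\medskip

{\sl The squared distance.} Let $c=\frac12d_b^2$, and let $p\in T_y\cerc^n$ have length $r<\pi$. We identify the tangent spaces at $y$ and at $x=\exp_yp$ by parallel transport along the geodesic. Let $A_p$ and $B_p$ be the symmetric endomorphisms that fix $p$ and act on $p^\perp$ by $r\cot r$ and $\frac{\sin r}r$ respectively, with $A_0=B_0=I$. Then $A_p\leq I$ and $0<B_p\leq I$. By the Jacobi equation, if $h$ is smooth and $\nabla h(y)=p$, the map $G=\exp(\nabla h)$ satisfies
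\begin{equation}\label{dG}
dG_y=B_p\,(A_p+\nabla^2h).
\end{equation}
The gradient of $c(\cdot,x)$ at $y$ is $-p$. The Hessian of $c$ on $\cerc^n\times\cerc^n$ at $(y,x)$ is
\begin{equation}\label{Q}
\begin{split}
Q_p(\xi,\zeta)&=\langle A_p\xi,\xi\rangle-2\langle B_p^{-1}\xi,\zeta\rangle+\langle A_p\zeta,\zeta\rangle\\
&=\min_w\int_0^1\left(|w'|^2-|p\wedge w|^2\right)dt,
\end{split}
\end{equation}
where $w$ runs over the paths from $\xi$ to $\zeta$ in $T_y\cerc^n$. The second line expresses that Jacobi fields minimize the index form. It exhibits $Q_p(\xi,\zeta)$ as a minimum of concave functions of $p$, so that $Q_p(\xi,\zeta)$ is {\sl concave in $p$} on the ball $|p|<\pi$. For $\zeta=0$, this is the non-negative cross-curvature of the sphere found by Y.-H. Kim and R. McCann \cite{km}.

Note also that if $v$ is smooth and $v+c(y,\cdot)$ is minimal at $x$, then $x\neq-y$. Indeed $c(y,\cdot)$ decreases at a linear rate in every direction issued from $-y$.

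\medskip

{\sl Optimal transport.} For a probability density $\omega$ with respect to $\sigma$, let $W(\omega)<\pi$ be the quadratic Wasserstein distance from $\omega\sigma$ to $\sigma$. It depends continuously on $\omega\in L^1$, and vanishes only for $\omega=1$. We use the following result of R. McCann \cite{mccann} and G. Loeper \cite[Theorem 2.4]{loeper}. If $\omega$ is smooth and positive, there is a smooth function $\phi$ such that
\begin{itemize}
\item $\exp(\nabla\phi)$ pushes $\omega\sigma$ forward to $\sigma$, and $\int|\nabla\phi|^2\omega\,d\sigma=W(\omega)^2$;
\item for each $x$, the function $\phi+c(\cdot,y)$ is minimal at $x$ for some $y$.
\end{itemize}
By the previous paragraph, $p=\nabla\phi(x)$ then satisfies $|p|<\pi$, $y=\exp_xp$ and $A_p+\nabla^2\phi\geq0$.

\section{The proof: upper bound}

We begin with a Monge--Amp\`ere inequality. The factor involving $W$ will only serve for the equality case.

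\begin{lem}\label{MA}
For every smooth positive probability density $\omega$ there is a smooth function $\phi$ such that $P=I+\nabla^2\phi$ is positive definite and
\[ \det P\ \geq\ \omega\,\left(1-W(\omega)^2/\pi^2\right)^{-1/2}. \]
\end{lem}

\begin{proof}
Let $\phi_0$ be the transport potential of $\omega$. Put $G=\exp(\nabla\phi_0)$, $p=\nabla\phi_0$ and $r=|p|$. For every ball $U$ one has $\int_U\omega\,d\sigma\leq\sigma(G(U))\leq\int_U|\det dG|\,d\sigma$. By \eqref{dG}, it follows that $\det B_p\,\det(A_p+\nabla^2\phi_0)\geq\omega$ everywhere. Now $A_p\leq I$ and $\det B_p\leq\frac{\sin r}r\leq1-r^2/\pi^2$. Hence $P_0=I+\nabla^2\phi_0$ is positive definite and
\[ \det P_0\ \geq\ \frac{\omega}{1-r^2/\pi^2}\ \geq\ \omega. \]
The function
\[ \omega_1=\omega\ \frac{1-r^2/\pi^2}{1-W(\omega)^2/\pi^2} \]
is again a smooth positive probability density. In the same way, its potential $\phi_1$ satisfies $P_1=I+\nabla^2\phi_1>0$ and $\det P_1\geq\omega_1$. Take $\phi=\frac12(\phi_0+\phi_1)$. By concavity of $\log\det$, we have $\det P\geq(\det P_0\det P_1)^{1/2}$, which is the claim.
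\end{proof}

We would like to compose $f$ with $\exp(\nabla v)$, where $v$ is a negative multiple of $\phi$. Then $I+\nabla^2v$ is bounded from above, but it may have very negative eigenvalues: the map folds, and the folds spoil the trace norm. In flat space one would replace $\frac12|x|^2+v$ by its convex envelope. This keeps the upper bound on the Hessian, and the Hessian is degenerate wherever the function has been changed. The next lemma is a smooth spherical version of this fact. Its patching argument is borrowed from R. Richberg \cite{richberg}.

\begin{lem}\label{env}
Let $v$ be a smooth function on $\cerc^n$, let $\tau_1\geq\dots\geq\tau_n$ be the eigenvalues of $I+\nabla^2v$, and let $L$ be a constant with $\tau_1<L$ everywhere. For every $\eps>0$ there is a diffeomorphism $F$ of $\cerc^n$, homotopic to the identity, such that at each point the singular values $s_1\geq\dots\geq s_n$ of $dF$ satisfy $s_1\leq L$ and one of the conditions
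\[ \textup{(a)}\quad s_n\leq\eps,\qquad\qquad\textup{(b)}\quad s_i\leq\tau_i+\eps\ \text{ for all } i. \]
\end{lem}

\begin{proof}
Decreasing $\eps$, we may assume that $V=\nabla^2v+\eps I$ satisfies $V\leq(L-1)I$. For $p\in T_y\cerc^n$ with $|p|<\pi$, and symmetric endomorphisms $X$ and $Y$ of $T_y\cerc^n$, consider the quadratic form
\[ \Phi(p,X,Y):\ (\xi,\zeta)\longmapsto\langle X\xi,\xi\rangle+Q_p(\xi,\zeta)+\langle Y\zeta,\zeta\rangle. \]
Taking a Schur complement in \eqref{Q}, we see that $\Phi(p,X,Y)>0$ implies
\begin{equation}\label{schur}
A_p+X>0,\qquad T(p,X):=B_p^{-1}(A_p+X)^{-1}B_p^{-1}\ <\ A_p+Y\ \leq\ I+Y.
\end{equation}
Call a smooth function $k$ {\sl admissible at $y$} if $p=\nabla k(y)$ has length less than $\pi$ and $\Phi(p,\nabla^2k(y),V(\exp_yp))>0$. This is an open condition on $y$.

\smallskip

{\sl Step 1. There are finitely many smooth functions $k_j$ on $\cerc^n$, each of which is admissible at every point where it equals $\max_lk_l$.}

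Consider the continuous function $h(y)=-\min_x\,(v(x)+c(y,x))$. Fix $y_0$ and a minimizer $x_0$. As $x_0\neq-y_0$, we may write $x_0=\exp_{y_0}p$ with $|p|<\pi$. Put $\tilde v=v+\frac\eps2c(x_0,\cdot)$. Then $\tilde v+c(y_0,\cdot)$ has a unique minimum, at $x_0$, and it is non-degenerate. By the implicit function theorem,
\[ k(y)=-\min_x\,(\tilde v(x)+c(y,x)) \]
is smooth near $y_0$. Moreover $k\leq h$, with equality at $y_0$.

The function $k(y)+c(y,x)+\tilde v(x)$ is non-negative and vanishes at $(y_0,x_0)$. Hence $\nabla k(y_0)=p$, and the form $\Phi_0=\Phi(p,\nabla^2k(y_0),V(x_0)-\frac\eps2I)$ is non-negative. If $\Phi_0+\frac\eps2|\zeta|^2$ vanishes at $(\xi,\zeta)$, then $\zeta=0$ and $(\xi,0)$ lies in the kernel of $\Phi_0$. By \eqref{Q} this forces $B_p^{-1}\xi=0$, that is $\xi=0$. So $k$ is admissible at $y_0$.

Subtract $d_b(y_0,\cdot)^4$ from $k$, and use a cut-off function to glue the result to the constant $\min h-1$. We obtain a smooth function on $\cerc^n$ which equals $h$ at $y_0$, is smaller than $h$ elsewhere, and is admissible on an open neighbourhood $U$ of $y_0$. After adding a small positive constant, it is larger than $h$ near $y_0$ and still smaller than $h$ outside $U$. By compactness, finitely many such functions $k_j$ satisfy $\max_jk_j>h$ everywhere. They have the required property.

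\smallskip

{\sl Step 2. Smoothing the maximum.} Let $h_N=\frac1N\log\sum_je^{Nk_j}$ and $t_j^N=e^{N(k_j-h_N)}$, so that $\sum_jt_j^N=1$. Then $\nabla h_N=\sum_jt_j^N\nabla k_j$ and $\nabla^2h_N=X_N+NC_N$, where
\[ X_N=\sum_jt_j^N\,\nabla^2k_j,\qquad C_N=\sum_jt_j^N\,(\nabla k_j-\nabla h_N)^{\otimes2}\ \geq0. \]
Let $G_N=\exp(\nabla h_N)$. We claim that for large $N$ and all $y$, the map $(dG_N)_y$ is invertible, and the singular values of its inverse satisfy the conclusion of the lemma, with the $\tau_i$ evaluated at $G_N(y)$. Granting this, $G_N$ is a covering of a simply connected manifold, hence a diffeomorphism. It is homotopic to the identity, and we take $F=G_N^{-1}$.

Suppose that the claim fails at a point $y_N$, for infinitely many $N$. Along a subsequence, $y_N\to y$ and $t_j^N(y_N)\to t_j$. If $t_j>0$, then $k_j(y)=\max_lk_l(y)$, so $k_j$ is admissible at $y$. Put
\[ p_j=\nabla k_j(y),\qquad p=\sum t_jp_j,\qquad X=\sum t_j\nabla^2k_j(y). \]
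Then $|p|<\pi$. The concavity of $Q_p$ and the inequality $V\leq(L-1)I$ give
\[ \Phi(p,X,(L-1)I)\ \geq\ \sum_{t_j>0}t_j\,\Phi(p_j,\nabla^2k_j(y),(L-1)I)\ >\ 0. \]
From now on, everything indexed by $N$ is evaluated at $y_N$. We have $\nabla h_N\to p$, $X_N\to X$ and $\nabla^2h_N\geq X_N$. Hence $\Phi(\nabla h_N,\nabla^2h_N,(L-1)I)>0$ for large $N$. By \eqref{schur}, the endomorphism $T_N=T(\nabla h_N,\nabla^2h_N)$ satisfies $0<T_N<LI$. By \eqref{dG}, $dG_N$ is invertible, with inverse $B_{\nabla h_N}T_N$. The $i$-th singular value $s_i$ of this inverse is therefore at most the $i$-th eigenvalue of $T_N$. In particular $s_1\leq L$.

If the $p_j$ with $t_j>0$ are not all equal, then $C_N$ has a non-zero limit. The largest eigenvalue of $\nabla^2h_N$ then tends to infinity, the smallest eigenvalue of $T_N$ tends to $0$, and (a) holds for large $N$.

If they are all equal to $p$, averaging the admissibility conditions gives $\Phi(p,X,V(\exp_yp))>0$. Then $h_N$ is admissible at $y_N$ for large $N$. So $T_N<I+V(G_N(y_N))$ by \eqref{schur}, and (b) holds. Both cases contradict the choice of $y_N$.
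\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
Write $J=\mu_1\cdots\mu_n$. By the area formula, $J$ vanishes almost everywhere on the preimage under $f$ of any null set. So if $q=0$ almost everywhere, the result follows from \eqref{trace}. Otherwise, choose smooth functions $0<q_k\leq1$ converging to $q$ almost everywhere, and set
\[ \omega_k=\frac{q_k^n}{\|q_k\|_n^n},\qquad a_k=\frac{\|q_k\|_n}{n}\left(1-\frac{W(\omega_k)^2}{\pi^2}\right)^{\frac1{2n}},\qquad L_k=\frac1{1-a_k}\leq2. \]
The $a_k$ converge to the number $a$ defined by the same formula from $q$. One has $a\leq\|q\|_n/n$, with equality only if $q$ is almost everywhere constant.

Lemma \ref{MA} gives $\phi_k$ such that $P_k=I+\nabla^2\phi_k>0$ and
\begin{equation}\label{detP}
n\,a_k\,(\det P_k)^{1/n}\ \geq\ q_k.
\end{equation}
The function $v_k=-a_kL_k\phi_k$ satisfies
\[ I+\nabla^2v_k=L_k\,(I-a_kP_k)<L_kI. \]
Let $F_k$ be given by Lemma \ref{env} for $v_k$, $L_k$ and $\eps=1/k$.

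Consider a point $x\in M$ where $f$ is differentiable and \eqref{hyp} holds. Then $|d(F_k\circ f)|_1\leq\sum s_i\mu_i$, where the $s_i$ are the singular values of $dF_k$ at $f(x)$. In case (a), this sum is at most $L_k\kappa+\mu_n/k$, by the first inequality in \eqref{hyp}. In case (b), let $\alpha_1\leq\dots\leq\alpha_n$ be the eigenvalues of $P_k$ at $f(x)$. Then
\[ \sum s_i\mu_i\ \leq\ L_k\Big(\sum\mu_i-a_k\sum\alpha_i\mu_i\Big)+\frac1k|df|_1. \]
The arithmetic-geometric mean inequality and \eqref{detP} give $a_k\sum\alpha_i\mu_i\geq q_k(f(x))\,J^{1/n}$. With the second inequality in \eqref{hyp}, we find that in both cases
\begin{equation}\label{approx}
|d(F_k\circ f)|_1\ \leq\ L_k\Big(\kappa+(|q-q_k|\circ f)\,J^{1/n}\Big)+\frac1k|df|_1.
\end{equation}
The right-hand side is uniformly bounded and tends to $\kappa/(1-a)$ almost everywhere.

The $F_k$ are $2$-Lipschitz, so a subsequence converges uniformly to a Lipschitz map $F$ of degree one. Regarded as $\RM^{n+1}$-valued forms, the $d(F_k\circ f)$ then converge weakly to $d(F\circ f)$. By convexity of the trace norm, \eqref{approx} shows that the mean of $|d(F\circ f)|_1$ on any ball of $M$ is at most $\kappa/(1-a)$. Hence $|d(F\circ f)|_1\leq\kappa/(1-a)$ almost everywhere. Applying \eqref{trace} to $F\circ f$ gives $2\lambda_1(M)\leq\kappa/(1-a)$, which proves the theorem.
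\end{proof}

\begin{proof}[Proof of \eqref{bound} and of its equality case]
Let $f$ be the identity from $(\cerc^n,g)$ to $(\cerc^n,b)$. Its singular values lie in $]0,1]$ and their product is $J_g$. Repeated use of the inequality $\mu+\mu'\leq1+\mu\mu'$, valid on $[0,1]$, gives
\begin{equation}\label{weier}
\mu_1+\dots+\mu_n\ \leq\ n-1+J_g.
\end{equation}
So \eqref{hyp} holds with $\kappa=n-1$ and $q=J_g^{(n-1)/n}$. As $\|q\|_n=\theta(g)$, this proves \eqref{bound}.

If equality holds, then $J_g$ is a constant $s^n$ with $0<s\leq1$, and $\theta(g)=s^{n-1}$. By \eqref{trace} and \eqref{weier},
\[ n(n-1)\ \leq\ (n-1+s^n)(n-s^{n-1})\ =\ n(n-1)-s^{n-1}(s^n-ns+n-1). \]
The last bracket is positive for $s<1$. Hence $J_g=1$, and $g=b$. Conversely, $\lambda_1(b)=\frac n2$.
\end{proof}

\section{The proof: optimality}

We now prove \eqref{sharp}, and may assume $t<1$. We shall fill the sphere with small balls and stretch each of them radially into a long thin tube. The resulting metrics are conformally round, which allows us to compute the limit of their eigenvalues.

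Fix a smooth function $m:[0,1]\to\,]0,1]$, equal to $1$ near $0$ and near $1$. On a ball of small radius $\eps$, write $b=dr^2+\sin^2r\;b'$, where $b'$ is the round metric of $\cerc^{n-1}$, and replace $b$ by
\begin{equation}\label{cell}
g=\frac{dr^2}{m(r/\eps)^2}+\sin^2r\;b'.
\end{equation}
This metric is smooth and equals $b$ near the boundary. It satisfies $g\geq b$ and $J_g=m(r/\eps)$. Define a new radial variable $s$ by
\begin{equation}\label{s}
\tan\frac s2=\tan\frac r2\ \exp\left(-\int_r^\eps\Big(\frac1{m(r'/\eps)}-1\Big)\frac{dr'}{\sin r'}\right).
\end{equation}
The map $r\mapsto s$ defines a diffeomorphism of the ball, which is the identity near the boundary and a M\"obius transformation near the centre. Since $ds/\sin s=dr/(m(r/\eps)\sin r)$, we have
\[ g=u^2\,(ds^2+\sin^2s\;b'),\qquad u=\frac{\sin r}{\sin s}. \]
The integral in \eqref{s} is bounded independently of $\eps$, and so is $u$. As $\eps\to0$, the function $\tau\mapsto s(\eps\tau)/\eps$ converges in $C^1([0,1])$ to
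\[ z(\tau)=\exp\left(-\int_\tau^1\frac{d\tau'}{\tau'\,m(\tau')}\right). \]
The mean of $u$ on the ball, for the round metric in the variable $s$, therefore converges:
\[ \frac{\int_0^\eps\sin r\,\sin^{n-2}s\ ds}{\int_0^\eps\sin^{n-1}s\ ds}\ \longrightarrow\ \bar u_m:=n\int_0^1\tau z^{n-2}z'\,d\tau=\frac n{n-1}\left(1-\int_0^1z^{n-1}d\tau\right). \]

For each $j$, Vitali's theorem provides finitely many disjoint balls of radii at most $1/j$ whose complement has measure at most $1/j$. Let $g_j\geq b$ be given by \eqref{cell} on each ball and by $b$ elsewhere. Then
\[ \theta(g_j)\ \longrightarrow\ \theta_m:=\left(n\int_0^1(\tau\,m(\tau))^{n-1}d\tau\right)^{1/n}. \]
Moreover $g_j$ is isometric to a metric $u_j^2\,b$, where the smooth positive functions $u_j$ are uniformly bounded and converge weak-$*$ in $L^\infty$ to the constant $\bar u_m$.

By conformal covariance of the Dirac operator, there are spinor fields $\psi_j$ on the round sphere with
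\[ D_b\psi_j=\pm\lambda_1(g_j)\,u_j\,\psi_j,\qquad\|\psi_j\|_2=1. \]
Since $\lambda_1(g_j)\leq\frac n2$, they are bounded in $H^1$. Let $\lambda=\liminf\lambda_1(g_j)$. Along a subsequence, the sign is constant, $\lambda_1(g_j)\to\lambda$, and $\psi_j$ converges in $L^2$ to some $\psi\neq0$. Then $D_b\psi=\pm\lambda\bar u_m\psi$, whence
\begin{equation}\label{liminf}
\liminf_{j\to\infty}\lambda_1(g_j)\ \geq\ \frac{n}{2\,\bar u_m}.
\end{equation}

Finally, let $m$ decrease pointwise on $]0,1[$ to the function $(\tau-1+t)_+/\tau$. By monotone convergence, $z(\tau)$ tends to $(\tau-1+t)_+/t$, so $\int_0^1z^{n-1}d\tau$ tends to $t/n$. Thus
\[ \theta_m>t,\qquad\theta_m\longrightarrow t,\qquad\bar u_m\longrightarrow\frac{n-t}{n-1}. \]
By \eqref{liminf} and a diagonal choice, there is a sequence of metrics $g\geq b$ with $\theta(g)>t$, $\theta(g)\to t$ and $\liminf\lambda_1(g)\geq\frac n2\cdot\frac{n-1}{n-t}$. For a constant $a>0$, one has
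\begin{equation}\label{scale}
\theta(a^2g)=a^{1-n}\,\theta(g),\qquad\lambda_1(a^2g)=a^{-1}\lambda_1(g).
\end{equation}
Rescaling by factors $a>1$ that tend to $1$, we arrange that $\theta=t$ exactly. This proves \eqref{sharp} and completes the proof of Theorem \ref{main}. \qed

\section{The proof: stability}

This section proves Theorem \ref{stab}. Let $\delta=n-2\lambda_1(g)$. We may assume that $\delta>0$, as otherwise $g=b$. We may also assume that $\delta$ is smaller than a dimensional constant, as otherwise $Z=\cerc^n$ will do. Integrals are taken with respect to $\sigma$, balls are closed, and $C$ denotes constants depending only on $n$. Let $H$ be the symmetric endomorphism with $0<H\leq I$ and $g(H\cdot,H\cdot)=b$.

\medskip

{\sl Step 1. A dual form of the trace norm estimate.} Let $\iota:T_x\cerc^n\to\RM^{n+1}$ be the inclusion. We regard a Lipschitz tangent vector field $X$ as a map to $\RM^{n+1}$, so that
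\begin{equation}\label{dX}
dX(\xi)=\nabla_\xi X-\langle X,\xi\rangle\,x,\qquad\langle\iota,dX\rangle=\dive X.
\end{equation}
The map $(x+X)/|x+X|$ has degree one, and $|x+X|\geq1$. So \eqref{trace} gives $\big\|\,|(\iota+dX)H|_1\big\|_\infty\geq n-\delta$ for all $X$.

It follows that there is a finite exponent $\ell\geq2$, depending on $g$, such that
\[ \big\|\,|(\iota+dX)H|_1\big\|_\ell\ \geq\ n-2\delta\qquad\text{for all }X. \]
Indeed, fields $X_\ell$ violating this for $\ell\to\infty$ would be eventually bounded in each $W^{1,p}$, $p<\infty$, by \eqref{dX}. A weak limit would be a Lipschitz field with $|(\iota+dX)H|_1\leq n-2\delta$ almost everywhere, which is impossible.

The dual of the trace norm is the operator norm. By the Hahn--Banach theorem, there is a section $O$ of $\operatorname{Hom}(T\cerc^n,\RM^{n+1})$, with $\big\|\,|O|_\infty\big\|_{\ell'}\leq1$ for the conjugate exponent $\ell'>1$, such that $K=OH$ satisfies
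\begin{equation}\label{cons}
\int\langle K,dX\rangle=0\quad\text{for all }X,\qquad\int\langle K,\iota\rangle\geq n-2\delta.
\end{equation}
Add a non-negative constant to $|O|_\infty$ to get a function $\rho$ with $\int\rho=1$, and let $E=\rho\,\iota-K$. Since $|K|_\infty\leq\rho$, the function $e=2(n\rho-\langle K,\iota\rangle)$ is non-negative, and
\begin{equation}\label{E}
|E|^2\leq\rho\,e,\qquad\int e\leq4\delta.
\end{equation}

\medskip

{\sl Step 2. The exceptional set.} Let $\Delta^{-1}$ be the Green operator of $\dive\nabla$. Taking $X=\nabla\Delta^{-1}\psi$ in \eqref{cons} gives $\rho-1=\mathcal TE$, where $\mathcal T$ is the adjoint of $\psi\mapsto d(\nabla\Delta^{-1}\psi)$. This is a classical pseudodifferential operator of order zero, hence a Calder\'on--Zygmund operator, and its values have mean zero. Put $U=\{\rho>2\}$, $\alpha=\int_U\rho$ and $\beta=\int_U|E|$. By \eqref{E},
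\begin{equation}\label{split}
\int_{\cerc^n\setminus U}|E|^2\leq8\delta,\qquad\beta\leq2\sqrt{\alpha\delta}.
\end{equation}
The Calder\'on--Zygmund decomposition at height $1$ \cite[Chapter I, \S4--5]{stein} gives $E\,\mathbf 1_U=E'+E''$ and a set $\Omega$ such that
\[ \|E'\|_2^2+\sigma(\Omega)+\int_{\cerc^n\setminus\Omega}|\mathcal TE''|\ \leq\ C\beta. \]
Hence $\rho-1=\rho_1+\rho_2$, where $\rho_2=\mathcal TE''$ and $\|\rho_1\|_2^2\leq C(\delta+\beta)$. On $\Omega$ we use the bound $\rho_2\geq-1-\rho_1\geq-2-\rho_1^2$, which follows from $\rho\geq0$. As $\rho_2$ has mean zero,
\[ \|\rho_2\|_1=2\int(\rho_2)_-\ \leq\ C(\delta+\beta). \]
On $U$ one has $\frac14\rho\leq\rho-\frac32\leq\rho_1^2+|\rho_2|$. So $\alpha\leq C(\delta+\beta)$, and \eqref{split} now gives $\alpha+\beta\leq C\delta$.

Let $\nu=|\rho-1|+|K-\iota|$. Then $\nu\leq C|\rho-1|+|E|$, and we have shown that $\nu\leq\nu_1+\nu_2$ with $\|\nu_1\|_2^2+\|\nu_2\|_1\leq C\delta$. Let $\mathcal M\nu(x)$ be the supremum of the means of $\nu$ on balls centred at $x$. For a number $\eta\in\,]0,1]$ to be fixed below, define
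\[ Z=\{\mathcal M\nu>\eta\}\ \cup\ \{J_g<\tfrac12\}. \]
By the maximal inequality, the first set has measure at most $C\delta/\eta^2$. Inequality \eqref{bound} implies $1-\theta(g)\leq\delta$, so the second set has measure at most $2(1-\theta(g)^n)\leq2n\delta$. Therefore $\sigma(Z)\leq C\delta/\eta^2$.

\medskip

{\sl Step 3. For every $\gamma>0$, one can choose $\eta=\eta(n,\gamma)$ so that the following holds. Let $x\notin Z$ and $0<r\leq\pi$, and let $\phi$ be $1$-Lipschitz for $g$, with $|\phi|\leq4r$. Then there is a subset $B'$ of $B(x,r)$, of relative measure at least $1-\gamma$, such that}
\begin{equation}\label{almost}
|\phi(z)-\phi(z')|\ \leq\ d_b(z,z')+\gamma r\qquad\text{for all }z,z'\in B'.
\end{equation}

We have $|H\nabla\phi|\leq1$, so $|K\nabla\phi|\leq\rho\leq1+\nu$. Applying \eqref{cons} to $\phi X$ gives
\[ \int\phi\,\dive X=\int\phi\,\langle\iota-K,dX\rangle-\int\langle K\nabla\phi,X\rangle. \]
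Replace $b$ by $r^{-2}b$ and $\phi$ by $\phi/r$. In view of \eqref{dX}, we obtain in the sense of distributions
\begin{equation}\label{grad}
\nabla\phi=Y+\dive R,\qquad|\phi|\leq4,\quad|Y|\leq1+C\nu,\quad|R|\leq C\nu.
\end{equation}

Suppose that the assertion fails for some $\gamma$ and a sequence of data $g_k,x_k,r_k,\phi_k$ with $\eta_k\to0$. Along a subsequence, the pointed spheres $(\cerc^n,r_k^{-2}b,x_k)$ converge smoothly to a round sphere or to $\RM^n$. Since $\mathcal M\nu_k(x_k)\leq\eta_k$, the corresponding functions $\nu_k$ tend to $0$ in $L^1_{\rm loc}$.

Take a coordinate chart of the limit space and a cut-off function $\chi$ in it. By \eqref{grad}, the rescaled functions satisfy $\partial_i(\chi\phi_k)=Y^k_i+\sum_j\partial_jR^k_{ij}$, where all terms are supported in a fixed compact set, $Y^k$ is bounded in $L^1$, and $R^k\to0$ in $L^1$. If $\Gamma$ is the fundamental solution of the Euclidean Laplacian, then
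\[ \chi\phi_k=\sum_i\partial_i\Gamma*Y_i^k+\sum_{i,j}\partial_i\partial_j\Gamma*R^k_{ij}. \]
The first sum is relatively compact in $L^1_{\rm loc}$, because $\partial_i\Gamma$ is locally integrable. The second sum is a function, since each $R^k$ lies in some $L^p$ with $p>1$. It tends to $0$ in measure by the weak type $(1,1)$ estimate for singular integrals.

As the $\phi_k$ are uniformly bounded, a subsequence therefore converges in $L^1_{\rm loc}$ on the limit space. By \eqref{grad}, the limit is $1$-Lipschitz. So \eqref{almost} holds, for large $k$, on a subset of relative measure at least $1-\gamma$. This is a contradiction.

\medskip

{\sl Step 4. Distances.} Let $t=\min(\frac\eps9,\frac14)$ and $\gamma=\frac14(\frac t2)^n$, and fix $\eta=\eta(n,\gamma)$. Recall that $\sigma(B(x,sr))\geq s^n\sigma(B(x,r))$ for $0<s\leq1$. We first show that for $x\notin Z$ and $0<r\leq\pi$,
\begin{equation}\label{half}
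d_g(x,\cdot)\leq3r\quad\text{on at least half of }B(x,r).
\end{equation}
Since $J_g(x)\geq\frac12$ and $g\geq b$, we have $g\leq4b$ at $x$. So \eqref{half} holds for all small $r$, and it suffices to pass from $r/4$ to $r$. Apply Step 3 to $\phi=\min(d_g(x,\cdot),4r)$. If \eqref{half} holds for $r/4$, then $B'$ contains a point of $B(x,r/4)$ where $\phi\leq\frac34r$, because $\gamma<\frac124^{-n}$. By \eqref{almost}, $\phi\leq\frac34r+\frac54r+\gamma r\leq3r$ on all of $B'$. This proves \eqref{half}.

Now let $x,y\notin Z$ with $d=d_b(x,y)>0$. Put $r=\min(2d,\pi)$, and apply Step 3 on $B(x,r)$ to $\phi=\min(d_g(x,\cdot),4r)$. The balls $B(x,td)$ and $B(y,td)$ lie in $B(x,r)$, and each has relative measure at least $4\gamma$ in it. By \eqref{half}, $B'$ contains points $x'\in B(x,td)$ and $y'\in B(y,td)$ with $d_g(x,x')\leq3td$ and $d_g(y,y')\leq3td$. As $\gamma r\leq td$,
\[ \phi(y)\ \leq\ \phi(y')+3td\ \leq\ \phi(x')+d_b(x',y')+\gamma r+3td\ \leq\ (1+9t)\,d. \]
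This is less than $4r$, so $d_g(x,y)=\phi(y)\leq(1+\eps)\,d$. The inequality $d_g\geq d_b$ is clear, and Theorem \ref{stab} is proved. \qed

\section{Final comments}

The rate in Theorem \ref{stab} cannot be improved. Take $g=u^2b$ with $1\leq u\leq2+\eps$, where $u=2+\eps$ on a small ball $B$ and $u=1$ outside the ball of twice the radius. Then $Z$ must contain almost all of $B$. On the other hand, $\lambda_1(g)^n\vol(g)\geq(\frac n2)^n\vol(b)$ in the round conformal class \cite{baer-lower,hijazi}. Hence $\frac n2-\lambda_1(g)\leq C(n,\eps)\,\sigma(B)$.

The metrics of section 4 also explain the form of Theorem \ref{main}. Their volumes tend to infinity as $m$ decreases to its limit, for each $t<1$. So the total volume of $g$ cannot play the role of $\theta(g)$. Taking $t$ very small and then shrinking the metric as in \eqref{scale}, one gets metrics with $\theta$ arbitrarily small and $\lambda_1$ arbitrarily large. So the hypothesis $g\geq b$ cannot simply be dropped.

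Finally, Theorem \ref{maps} has an integral form on $M$. Assume only that $\mu_1+\dots+\mu_{n-1}\leq\kappa<2\lambda_1(M)$. Let $q(y)^n$ be the smaller of $1$ and the sum of $(|df|_1-\kappa)_+^n/|\det df|$ over the points of $f^{-1}(y)$ where $df$ is invertible. Each term of this sum is at most $1$, so \eqref{hyp} holds, and the area formula gives
\begin{equation}\label{integral}
\int_M\big(|df|_1-\kappa\big)_+^n\ d\!\vol_M\ \geq\ n^n\left(1-\frac{\kappa}{2\lambda_1(M)}\right)^n\vol(\cerc^n,b).
\end{equation}
Our method leaves two questions open.

\begin{quest}
Does \eqref{integral} remain true when its right-hand side is multiplied by $|\deg f|$?
\end{quest}

\begin{quest}
For $p\neq n-1$, what is the supremum of $\lambda_1(g)$ among metrics $g\geq b$ with a given value of $\|J_g\|_p$?
\end{quest}

\end{document}
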